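\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{\K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hh}{\hat h_f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wander}{Wander}
\newcommand{\Case}[2]{\smallskip\noindent\textbf{\boldmath Case #1: #2.}\ }
\newcommand{\Step}[2]{\smallskip\noindent\textbf{\boldmath Step #1: #2.}\ }

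\begin{document}

\title[Multiplicative dependence in orbits]
{Multiplicative dependence in orbits modulo finitely generated groups and the Thue--Siegel method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37P15, 11J68, 11J86}
\keywords{arithmetic dynamics, multiplicative dependence}

\begin{abstract}
B\'erczes, Ostafe, Shparlinski and Silverman proved, for a class of squarefree polynomials over a number field, that only finitely many orbits contain two terms that are multiplicatively dependent modulo a finitely generated group. We determine all polynomials with this property, and for integral initial points we obtain the same conclusion for three terms. We also treat pairs for all rational functions for which $0$ or $\infty$ is preperiodic. For every rational function of degree $d\ge2$ other than $aX^{\pm d}$, we show that the last $(2/3-o(1))N$ of the first $N$ terms of an infinite orbit are independent. The new tool is a Thue--Siegel bound for weighted greatest common divisors of iterates.
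\end{abstract}

\maketitle

\section{Introduction and statements of main results}

\subsection{Motivation}
Let $f$ be a rational function of degree $d\ge2$ over a number field $\K$, and let $\Gamma\subset\K^*$ be a finitely generated group. One expects that, apart from obvious exceptions, only finitely many orbits of $f$ in $\K$ satisfy a multiplicative relation modulo $\Gamma$.

Extending work of Ostafe, Sha, Shparlinski and Zannier~\cite{OSSZ}, B\'erczes, Ostafe, Shparlinski and Silverman~\cite{BOSS} studied the relation
\[
  f^{(m)}(\alpha)^r f^{(n)}(\alpha)^s\in\Gamma,\qquad m>n.
\]
Their Theorem~1.3 concerns rational functions for which $0$ is not periodic, with $r$ and $s$ fixed and $d^{m-n-1}\ge|s/r|$. Their Theorem~1.7 lets $r,s$ and $m>n\ge1$ all vary. It gives finiteness of the set of $\alpha$ when $f$ is a squarefree polynomial, $0$ is not periodic and, if $d=2$, also $f^{(2)}$ is squarefree.

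Later unconditional work on longer relations keeps the distance between the indices bounded. B\'erczes, Bugeaud, Gy\H ory, Mello, Ostafe and Sha~\cite{BBGMOS} treat a fixed number of consecutive iterates, and Sha~\cite{Sha} treats the values of a fixed tuple of rational functions. Young~\cite{Young} counts dependent tuples with arbitrary indices in one orbit, assuming either the $abc$ conjecture or that $0$ is periodic. Mello and Yasufuku~\cite{MY} extend \cite[Theorem~1.3]{BOSS} to higher dimension under an integrality hypothesis.

In this paper both the exponents and the gaps between the indices are unbounded. Theorem~\ref{thm:poly} below is the sharp form of \cite[Theorem~1.7]{BOSS}, together with its extension to three terms. Theorems~\ref{thm:ratio}, \ref{thm:run} and~\ref{thm:preper} concern rational functions.

\subsection{Notation and conventions}
The following notation is used throughout.
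\begin{itemize}
\item $\K$ is a number field with algebraic closure $\Kbar$, and $\Gamma\subset\K^*$ is a finitely generated group.
\item $f\in\K(X)$ has degree $d\ge2$. Its $n$th iterate is $f^{(n)}$, and $f^{-n}(Z)$ is the preimage of $Z$ under $f^{(n)}$ in $\PP^1(\Kbar)$.
\item We abbreviate $\alpha_n=f^{(n)}(\alpha)$ and $\beta_n=f^{(n)}(\beta)$.
\item $\cO_f(\alpha)=\{\alpha_n:n\ge0\}$, and $\Wander_\K(f)$ is the set of $\alpha\in\PP^1(\K)$ for which $\cO_f(\alpha)$ is infinite.
\item $h$ is the absolute logarithmic Weil height, and $\hh$ is the canonical height of $f$.
\item $S$ is a finite set of places of $\K$ containing the archimedean ones, and $R_S$ is the ring of $S$-integers.
\end{itemize}
Unless stated otherwise, the constants denoted by $C$ and those implied by $\ll$ and $O$ depend only on $\K$, $f$, $\Gamma$ and $S$. They are not effective. Points of $\PP^1(\K)$ are \emph{multiplicatively dependent modulo $\Gamma$} if they lie in $\K^*$ and some product of their integer powers, with exponents not all zero, lies in $\Gamma$.

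\subsection{Main results}

\begin{definition}
A \emph{relation of length $k$} is an inclusion
\begin{equation}\label{eq:rel}
  \alpha_{n_1}^{a_1}\cdots\alpha_{n_k}^{a_k}\in\Gamma,
\end{equation}
where $\alpha\in\Wander_\K(f)$, $0\le n_1<\dots<n_k$, all $\alpha_{n_i}$ lie in $\K^*$, and the $a_i$ are integers with $a_k\ne0$. It is \emph{degenerate} if the function
\[
  \Phi(X)=f^{(n_1)}(X)^{a_1}\cdots f^{(n_k)}(X)^{a_k}
\]
has altogether at most two distinct zeros and poles in $\PP^1(\Kbar)$.
\end{definition}

In the degenerate case $\Phi$ is a constant times a power of a linear fractional function. Then~\eqref{eq:rel} has infinitely many solutions $\alpha$ once $\K$ and $\Gamma$ are large enough, so such relations have to be excluded. If $f=aX^{\pm d}$, every relation is degenerate.

The first result needs no hypothesis on $f$.

\begin{theorem}\label{thm:ratio}
Every non-degenerate relation $\alpha_m^r\alpha_n^s\in\Gamma$ with $m>n\ge0$ and $r\ne0$ satisfies
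\[
  h(\alpha_m)\le C\bigl(1+|s/r|\bigr)^{3/2}.
\]
In particular, for every $B$, only finitely many triples $(m,n,\alpha)$ occur in such relations with $|s/r|\le B$.
\end{theorem}

\begin{remark}
Compared with \cite[Theorem~1.3]{BOSS}, the conditions on $m-n$ and on the orbit of $0$ are removed, and the result is uniform in $r$ and $s$. Degenerate relations need to be excluded in that theorem too, as is shown by the example $f=(1-X)^2/X$ of \cite[Remark~1.6]{BOSS}.
\end{remark}

The second result allows any number of terms and any exponents.

\begin{theorem}\label{thm:run}
Assume that $f$ is not of the form $aX^{\pm d}$. Let $\alpha\in\Wander_\K(f)$, $n\ge4$ and $\ell\ge0$. If $\alpha_n,\alpha_{n+1},\dots,\alpha_{n+\ell}$ are multiplicatively dependent modulo $\Gamma$, then
\[
  \hh(\alpha_n)\le C(\ell+1)^2d^{\ell/2}.
\]
Consequently there is a constant $C'=C'(\K,f,\Gamma)$ such that, for all $\alpha\in\Wander_\K(f)$ and $N\ge1$, the terms $\alpha_n$ with
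\[
  \frac N3+\frac{4\log N}{3\log d}+C'\le n\le N
\]
are multiplicatively independent modulo $\Gamma$.
\end{theorem}

In the remaining results neither the indices nor the exponents are restricted.

\begin{theorem}\label{thm:preper}
\textup{(a)} If at least one of $0$ and $\infty$ is preperiodic for $f$, then only finitely many tuples $(n_1,\dots,n_k,\alpha)$ occur in non-degenerate relations of length $k\le2$.

\textup{(b)} If both $0$ and $\infty$ are preperiodic, then the same holds for the non-degenerate relations of all lengths taken together.
\end{theorem}

\begin{theorem}\label{thm:poly}
Let $f\in\K[X]$ be a polynomial of degree $d\ge2$ which is of neither of the forms
\begin{equation}\label{eq:forms}
  a(X-b)^d,\qquad 4X(1-X/b).
\end{equation}

\textup{(a)} There are only finitely many $\alpha\in\K$ such that $\alpha_m$ and $\alpha_n$ are multiplicatively dependent modulo $\Gamma$ for some $m>n\ge1$.

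\textup{(b)} For every $S$, there are only finitely many $\alpha\in R_S$ such that $\alpha_l$, $\alpha_m$ and $\alpha_n$ are multiplicatively dependent modulo $\Gamma$ for some $l>m>n\ge1$.

In both parts, each wandering $\alpha$ admits only finitely many such tuples of indices.
\end{theorem}

\begin{remark}
Both forms in~\eqref{eq:forms} are true exceptions. For the first, $\alpha=b+2^j$ gives $\alpha_1=2^{jd}a$. For the second we have $f^{(2)}/f=4(1-2X/b)^2$, so $\alpha=b(1-2^j)/2$ gives $\alpha_2/\alpha_1=4^{j+1}$. Hence (a) and (b) both fail for suitable $\Gamma$ and $S$. Note also that every $\alpha\in\K$ lies in some $R_S$, so (b) applies to every individual orbit.
\end{remark}

\subsection{Primitive divisors, the method, and what remains open}
A prime of good reduction that divides the numerators of both $\beta$ and $\beta_\ell$ also divides that of $f^{(\ell)}(0)$. This is a standard tool in the study of primitive divisors; see for example~\cite{GNT}, where it is combined with the $abc$ conjecture. It bounds the logarithmic size of the common divisor by $O(d^\ell)$. It does not prevent $\beta_\ell$ from being a very high power of this divisor, which is what happens in a multiplicative relation.

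Our main observation is that in this situation $f^{(i)}(0)$ and $\beta_i$ approximate the same zeros of $f^{(\ell-i)}$, at the same primes and with proportional accuracy. The classical two-variable construction of Thue and Siegel~\cite{Siegel} therefore applies uniformly in the set of primes. With $i$ near $\ell/2$, it replaces $d^\ell$ by $d^{\ell/2}$; see Lemma~\ref{lem:gcd}.

The other ingredients are known. Roth's theorem is used as by Silverman~\cite{Sil93}. Theorem~\ref{thm:preper}(b) is a uniform version of the argument of Ingram and Silverman~\cite{IS}. Linear forms in logarithms are used as by Schinzel and Tijdeman~\cite{ST}. The separate treatment of non-integral points by Faltings' theorem follows~\cite{OSSZ,BOSS}.

We expect the conclusion of Theorem~\ref{thm:preper}(b) to hold for every $f$, but we do not prove this. In particular, we leave open pairs when both $0$ and $\infty$ are wandering. The pairs not excluded by Theorem~\ref{thm:ratio} lead to equations of Fermat type with unbounded exponent. For polynomials with $0$ wandering, we leave open triples for which $\alpha$ has unrestricted denominator, and relations of length at least four outside the range of Theorem~\ref{thm:run}.

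\section{Preliminaries}

In this section $S$ contains all places at which $f$ has bad reduction.

\subsection{Background on heights and iterated preimages}
We have $\hh=h+O(1)$ and $\hh\circ f=d\,\hh$, and $\hh$ vanishes exactly at the preperiodic points. Moreover $\hh\gg1$ on $\Wander_\K(f)$; see \cite[Lemma~2.1]{BOSS}. Hence $\hh\ll h+1\ll\hh$ on $\Wander_\K(f)$. By Northcott's theorem, a bound for $h(\alpha_n)$ leaves only finitely many pairs $(n,\alpha)$ with $\alpha\in\Wander_\K(f)$.

The absolute values $\|\cdot\|_w$ of a finite extension $\LL$ of $\K$ are normalised so that the product formula holds and $h(x)=\sum_w\log\max\{1,\|x\|_w\}$. For a finite place $w$ and points $x=[x',x'']$ and $y=[y',y'']$ of $\PP^1(\LL)$, put
\[
  \lambda_w(x,y)=-\log\frac{\|x'y''-x''y'\|_w}
  {\max\{\|x'\|_w,\|x''\|_w\}\max\{\|y'\|_w,\|y''\|_w\}}\ge0.
\]
This is positive exactly when $x$ and $y$ have the same reduction at $w$. We write $w\notin S$ if $w$ lies over no place of $S$, and we set
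\[
  \sigma(x,y)=\sum_{w\notin S}\lambda_w(x,y).
\]
This sum and the similar sums below do not depend on $\LL$, which is always taken to contain the points involved. We have
\begin{align}
  \log\|x\|_w&=\lambda_w(x,\infty)-\lambda_w(x,0),\label{eq:log}\\
  \lambda_w(x,z)&\ge\min\{\lambda_w(x,y),\lambda_w(y,z)\},\label{eq:ultra}\\
  \sum_{w\text{ finite}}\lambda_w(x,y)&\le h(x)+h(y)+\log2\qquad(x\ne y).\label{eq:liou}
\end{align}
Let $e_g(\zeta)$ be the ramification index of $g$ at $\zeta$. For $w\notin S$,
\begin{align}
  \lambda_w\bigl(f^{(n)}(x),z\bigr)&=\sum_{\zeta\in f^{-n}(z)}e_{f^{(n)}}(\zeta)\,\lambda_w(x,\zeta),\label{eq:pull}\\
  \lambda_w\bigl(f^{(n)}(x),f^{(n)}(y)\bigr)&\ge\lambda_w(x,y).\label{eq:contr}
\end{align}
Indeed, write $f^{(n)}=[F,G]$ with $w$-integral forms whose resultant is a unit, and choose primitive coordinates $[z',z'']$ for $z$. By Gauss's lemma, $z''F-z'G$ is a unit times a product of primitive linear forms. This gives~\eqref{eq:pull}, and~\eqref{eq:contr} follows from it.

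A point is \emph{exceptional} if its backward orbit is finite. There are at most two exceptional points, $f$ permutes them, and $f$ is totally ramified at each of them \cite[Theorem~1.6]{Sil07}. Thus $0$ and $\infty$ are both exceptional only for $f=aX^{\pm d}$. The next lemma is also standard.

\begin{lemma}\label{lem:pre}
\textup{(a)} If $z$ is not exceptional, then $\#f^{-4}(z)\ge3$.

\textup{(b)} If $z$ is not periodic, then $e_{f^{(n)}}(\zeta)\le E:=2^{2d-2}$ for all $n$ and all $\zeta\in f^{-n}(z)$.
\end{lemma}

\begin{proof}
(a) The sets $Z_t=f^{-t}(z)$ are distinct, since $z$ is not exceptional. Suppose that $\#Z_4\le2$. Then $\#Z_t=\#Z_{t-1}$ for at least three values $t\in\{1,2,3,4\}$, and for these $t$ the set $Z_t$ consists of totally ramified points. There are at most two such points, so $Z_1$ and $Z_2$ are singletons and $Z_4=Z_1\cup Z_2$. Applying $f^{(2)}$ gives $Z_2\supseteq Z_0$. Hence $Z_2=Z_0$, a contradiction.

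(b) The points $\zeta,f(\zeta),\dots,f^{(n-1)}(\zeta)$ are distinct. Now use the multiplicativity of ramification indices, the inequality $e\le2^{e-1}$ and the Riemann--Hurwitz formula.
\end{proof}

We use Roth's theorem \cite[Chapter~6]{BG} in the following form. For three fixed distinct points $\zeta_1,\zeta_2,\zeta_3\in\PP^1(\Kbar)$ and all $\gamma\in\PP^1(\K)$,
\begin{equation}\label{eq:roth}
  \sigma(\gamma,\zeta_1)+\sigma(\gamma,\zeta_2)+\sigma(\gamma,\zeta_3)\ge\tfrac12h(\gamma)-O(1).
\end{equation}

\begin{lemma}\label{lem:roth}
Fix $z\in\PP^1(\K)$. If $h(x)$ is sufficiently large, then $\sigma(x,z)\gg\hh(x)$ in each of the following situations, with constants that may depend on $z$.

\textup{(a)} The point $z$ is not exceptional and $x\in f^{(4)}(\PP^1(\K))$.

\textup{(b)} The map $f$ is a polynomial with at least two distinct roots, $z=0$ and $x\in f(R_S)$.
\end{lemma}

\begin{proof}
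Combine~\eqref{eq:pull} with~\eqref{eq:roth}. In (a), take for the $\zeta_i$ three points of $f^{-4}(z)$. In (b), take two roots of $f$ and $\infty$, and note that $\sigma(\gamma,\infty)=0$ for $\gamma\in R_S$.
\end{proof}

\subsection{Weighted greatest common divisors}
The height of a polynomial or a linear form is the projective height of its vector of coefficients. We need two standard facts.

\emph{Siegel's lemma.} Consider a set of at most $m$ linear forms over $\Kbar$ in $n\ge2m$ variables, each of height at most $B$, which is stable under $\operatorname{Gal}(\Kbar/\K)$. Then the forms have a common non-trivial zero in $\K^n$ of height at most $B+\log n+O_\K(1)$. This is the Bombieri--Vaaler theorem \cite[Section~2.9]{BG} applied to their span, which is defined over $\K$.

\emph{Gelfond's inequality} \cite[Section~1.6]{BG}. If a non-zero product $P_1\cdots P_r$ of polynomials has partial degrees with sum $\delta$, then
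\[
  h(P_1)+\dots+h(P_r)\le h(P_1\cdots P_r)+\delta\log2.
\]

The point of the next lemma is that the sum runs over all finite places and that the dependence on $M$ is explicit.

\begin{lemma}\label{lem:TS}
For every $H\ge1$ there is a constant $c=c(\K,H)$ with the following property. Let $M$ be a positive integer, and let $Z\subset\PP^1(\Kbar)$ be a non-empty Galois stable set of at most $M$ points, each of height at most $H$. Let $x,y\in\K$ be distinct, with $h(x)\ge cM$ and $h(y)>H$. Then for all real $N\ge1$ and $1\le L\le M$,
\[
  \sum_{w\text{ \rm finite}}\ \max_{\zeta\in Z}\min\{N\lambda_w(x,\zeta),\lambda_w(y,\zeta)\}
  \le c\left(Lh(y)+\frac{MN}{L}h(x)\right).
\]
\end{lemma}

\begin{proof}
In this proof implied constants depend only on $\K$ and $H$. Rounding up, we may assume that $N$ and $L$ are integers. By~\eqref{eq:ultra} each summand is at most $N\lambda_w(x,y)$, so~\eqref{eq:liou} gives the result if $N<4L$. Assume that $N\ge4L$. The point $\zeta=\infty$ contributes at most $h(y)$, so we may also assume that $Z\subset\Kbar$.

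Put $R=\lceil2MN/L\rceil$, so that $L\le N\le R\le3MN/L$, and write $\partial_t=\frac1{t!}(\partial/\partial X)^t$. We look for a polynomial
\[
  P(X,Y)=\sum_{l=0}^LP_l(X)Y^l\in\K[X,Y],\qquad\deg P_l\le R,
\]
such that
\begin{equation}\label{eq:vanish}
  (\partial_tP)(\zeta,\zeta)=0\qquad(\zeta\in Z,\ 0\le t<N).
\end{equation}
This is a Galois stable system of at most $MN$ equations in at least $2MN$ unknowns. The coefficients have the form $\binom at\zeta^{a-t+l}$ with $a\le R$ and $l\le L$, so each equation has height $O(R)$. By Siegel's lemma there is a solution $P\ne0$ with $h(P)\ll R$.

Divide $P$ by the highest power of $Y-y$ that divides it. This preserves~\eqref{eq:vanish}, because $y\notin Z$, and it preserves the bound $h(P)\ll R$, by Gelfond's inequality. So we may assume that $P(X,y)$ is not the zero polynomial. Let $\tau$ be its order of vanishing at $X=x$.

Choose $\rho\le L+1$ of the $P_l$ that form a basis of the span of all the $P_l$. Their Wronskian $W=\det(\partial_tP_l)$, where $0\le t<\rho$, is non-zero. It satisfies $\deg W\le\rho R\ll MN$ and
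\[
  h(W)\le\rho\bigl(h(P)+R\log2+\log(R+1)+\log\rho\bigr)\ll MN.
\]
Replacing a suitable basis element by $P(X,y)$ multiplies $W$ by a non-zero constant. Hence $W$ vanishes at $x$ to order at least $\tau-L$, and Gelfond's inequality gives $(\tau-L)h(x)\le O(MN)$. Since $h(x)\ge cM$, for large $c$ we obtain
\[
  \tau\le L+N/4\le N/2.
\]

Let $Q=\partial_\tau P$. Then $Q(x,y)\ne0$ and $h(Q)\ll R$, and $(X-\zeta)^{N-\tau}$ divides $Q(X,\zeta)$ for every $\zeta\in Z$. For a finite place $w$, let $\|Q\|_w$ be the largest absolute value of a coefficient of $Q$, and put
\[
  \mu_w=-\log\frac{\|Q(x,y)\|_w}{\|Q\|_w\max\{1,\|x\|_w\}^R\max\{1,\|y\|_w\}^L}\ge0.
\]
We claim that
\begin{equation}\label{eq:mu}
  \mu_w\ge\min\{(N-\tau)\lambda_w(x,\zeta),\lambda_w(y,\zeta)\}\qquad(\zeta\in Z).
\end{equation}
We may assume that $\lambda_w(y,\zeta)>0$. Scale $Q$ so that $\|Q\|_w=1$, homogenise it in bidegree $(R,L)$, and choose coordinate vectors $\tilde x,\tilde y,\tilde\zeta$ that are primitive at $w$. Then $\mu_w=-\log\|Q(\tilde x,\tilde y)\|_w$. By Gauss's lemma, $\det(\tilde x,\tilde\zeta)^{N-\tau}$ divides $Q(\tilde x,\tilde\zeta)$ in the valuation ring. Also $\tilde y$ is congruent to a unit multiple of $\tilde\zeta$ modulo $\det(\tilde y,\tilde\zeta)$. These two facts give~\eqref{eq:mu}.

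Finally, the product formula for $Q(x,y)$ gives
\[
  \sum_{w\text{ finite}}\mu_w\le h(Q)+Rh(x)+Lh(y)+\log\bigl((R+1)(L+1)\bigr).
\]
The right side is $O(Rh(x)+Lh(y))$. As $N-\tau\ge N/2$, the lemma follows from~\eqref{eq:mu}.
\end{proof}

We now apply this to orbits. By~\eqref{eq:ultra} and~\eqref{eq:contr}, for $v\notin S$ we have
\begin{equation}\label{eq:cong}
  \min\{\lambda_v(\beta,b),\lambda_v(\beta_\ell,z)\}\le\lambda_v\bigl(f^{(\ell)}(b),z\bigr).
\end{equation}

\begin{lemma}\label{lem:gcd}
Fix $b,z\in\PP^1(\K)$ with $z$ not periodic. Let $\ell\ge1$ satisfy $f^{(\ell)}(b)\ne z$, and let $\beta\in\Wander_\K(f)$ satisfy $\beta\ne b$ and $\beta_\ell\ne z$. Then for all real $A,B>0$ and $0<\eps\le1$,
\[
  \sum_{v\notin S}\min\{A\lambda_v(\beta,b),B\lambda_v(\beta_\ell,z)\}
  \ll\eps B\,\hh(\beta_\ell)+\eps^{-1}A\,d^{\ell/2},
\]
where the implied constant depends only on $\K$, $f$, $b$ and $z$.
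\end{lemma}

\begin{proof}
By homogeneity we take $B=1$, and we write $N=A$ and $D=d^\ell$. Let $\Sigma$ be the sum in question. We have to show that
\[
  \Sigma\ll\eps D\,\hh(\beta)+\eps^{-1}ND^{1/2}.
\]
By~\eqref{eq:liou} we have $\Sigma\ll N\hh(\beta)$, which suffices if $N\le\eps D$. So we assume that
\begin{equation}\label{eq:DN}
  D<\eps^{-1}N.
\end{equation}
By~\eqref{eq:cong} and~\eqref{eq:liou},
\[
  \Sigma\ll(N+1)\bigl(D\,\hh(b)+1\bigr).
\]
In view of~\eqref{eq:DN}, this suffices if $b$ is preperiodic or if $\eps D^{1/2}\ll1$. If $\beta_\ell=f^{(\ell)}(b)$, then $\Sigma\le\sigma(f^{(\ell)}(b),z)\ll D$, which also suffices. Hence we may assume that
\[
  b\in\Wander_\K(f),\qquad\beta_\ell\ne f^{(\ell)}(b),\qquad\eps D^{1/2}\ge dC_0,
\]
where $C_0\ge1$ is a constant to be chosen. In particular $N>\eps D\ge1$.

Let $i$ be the least integer with $d^i\ge C_0D^{1/2}$, and put $M=D/d^i$. Then $M\le D^{1/2}$ and $\eps M\ge1$, so $i\le\ell$. Put
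\[
  x=f^{(i)}(b),\qquad y=\beta_i,\qquad Z=f^{-(\ell-i)}(z).
\]
Then $x\ne y$ and $\#Z\le M$. Every iterated preimage of $z$ has canonical height at most $\hh(z)$, so the points of $Z$ have height at most some $H=H(f,z)\ge1$. Since $\hh(x)$ and $\hh(y)$ are both $\gg C_0D^{1/2}$, the hypotheses of Lemma~\ref{lem:TS} hold if $C_0$ is large enough.

For $w\notin S$, choose $\zeta_w\in Z$ with $\lambda_w(y,\zeta_w)$ maximal. For every other $\zeta\in Z$, \eqref{eq:ultra} gives $\lambda_w(y,\zeta)\le\lambda_w(\zeta,\zeta_w)$. So by~\eqref{eq:pull} and Lemma~\ref{lem:pre}(b),
\[
  \lambda_w(\beta_\ell,z)\le E\bigl(\lambda_w(y,\zeta_w)+\Delta_w\bigr),
  \qquad\Delta_w=\sum_{\substack{\zeta,\zeta'\in Z\\ \zeta\ne\zeta'}}\lambda_w(\zeta,\zeta').
\]
By~\eqref{eq:liou} we have $\sum_w\Delta_w\ll M^2\le D$. Next, $\lambda_w(\beta,b)\le\lambda_w(x,y)$ by~\eqref{eq:contr}. Since $N\ge1$, \eqref{eq:ultra} then gives
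\[
  \min\{N\lambda_w(\beta,b),\lambda_w(y,\zeta_w)\}\le\min\{N\lambda_w(x,\zeta_w),\lambda_w(y,\zeta_w)\}.
\]
Lemma~\ref{lem:TS} with $L=\eps M$ now yields
\[
  \Sigma\ll\eps Mh(y)+\eps^{-1}Nh(x)+D.
\]
Here $Mh(y)\ll D\,\hh(\beta)$ and $h(x)\ll D^{1/2}$, and the last term is covered by~\eqref{eq:DN}.
\end{proof}

\subsection{A Schinzel--Tijdeman bound with two generators}
For a finitely supported real vector $\ba=(a_v)_{v\notin S}$, put
\[
  |\ba|=\frac1{[\K:\Q]}\sum_{v\notin S}|a_v|\log\mathrm{N}v,
\]
where $\mathrm{N}v$ is the size of the residue field. For $y\in\K^*$ let $\ord(y)=(\ord_vy)_{v\notin S}$. If $y\in R_S$, then $|\ord(y)|=\sigma(y,0)$.

We use the bounds of Matveev~\cite{Mat} and Yu~\cite{Yu} in the following weak form. Let $w$ be a place of a number field $\LL$, let $\xi_1,\dots,\xi_t\in\LL^*$, and suppose that $\theta=\xi_1^{m_1}\cdots\xi_t^{m_t}\ne1$, where the $m_i$ are integers with $|m_i|\le B$ and $B\ge2$. Then
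\begin{equation}\label{eq:baker}
  -\log\|\theta-1\|_w\le C(\LL,w,t)\,\log B\,\prod_{i=1}^t\bigl(1+h(\xi_i)\bigr).
\end{equation}

\begin{lemma}\label{lem:baker}
Fix $g\in\K[X]$ with at least two distinct roots. Let $\gamma\in R_S$ and $y=g(\gamma)\ne0$. Suppose that $\ord(y)$ is a rational linear combination of integer vectors $\ba$ and $\bb$. If $U\ge\max\{2,h(y),|\ba|,|\bb|\}$, then
\[
  h(y)\ll(1+|\ba|)(1+|\bb|)\log U,
\]
where the implied constant depends only on $\K$, $S$ and $g$.
\end{lemma}

\begin{proof}
Assume that $|\ba|\le|\bb|$, and let $\Lambda$ be the lattice of integer vectors in the span of $\ba$ and $\bb$. It has generators $\ba_1,\ba_2$ with $|\ba_1|\le|\ba|$ and $|\ba_2|\le2|\bb|$. Indeed, if $\Lambda$ has rank at most one, this holds with $\ba_1=0$. Otherwise, take $\ba_1$ primitive on the line through $\ba$, and complete it to a basis in such a way that $\bb=p\ba_1+q\ba_2$ with $|p|\le|q|$. Thus
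\[
  \ord(y)=m_1\ba_1+m_2\ba_2
\]
with integers $m_i$. All coordinates of these vectors are $O(U)$, so by Cramer's rule we may take $m_i=O(U^2)$.

Let $\LL$ be the splitting field of $g$. Fix a finite set $S'$ of places of $\LL$, containing those over $S$, such that the ring $R_{S'}$ is principal and contains the roots of $g$, and such that the leading coefficient and the differences of distinct roots are units in it. Let $\zeta_1\ne\zeta_2$ be roots of multiplicities $e_1,e_2$, and put
\[
  \theta=\left(\frac{\gamma-\zeta_1}{\gamma-\zeta_2}\right)^{e_1e_2}.
\]
A place $w\notin S'$ divides $\gamma-\zeta$ for at most one root $\zeta$. Therefore $\ord_w\theta=\chi(w)\ord_wy$ with $\chi(w)\in\{e_2,-e_1,0\}$.

For $i=1,2$, choose $\eta_i\in\LL^*$ such that
\[
  \ord_w\eta_i=\chi(w)\,e(w|v)\,(\ba_i)_v\qquad(w\notin S'),
\]
where $v$ is the place of $\K$ below $w$ and $e(w|v)$ is the ramification index. By Dirichlet's theorem we may multiply $\eta_i$ by an $S'$-unit so that $h(\eta_i)\ll1+|\ba_i|$. Then $\theta\eta_1^{-m_1}\eta_2^{-m_2}$ is an $S'$-unit of height $O(U^3)$. It is thus a product of powers of fixed generators of $R_{S'}^*$, with exponents $O(U^3)$.

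We may assume that $h(\gamma)$ is large, so that $\theta\ne1$. Since $\gamma\in R_{S'}$, there is a place $w\in S'$ with $\log\|\gamma\|_w\gg h(\gamma)$. At this place $\|\theta-1\|_w\ll\|\gamma\|_w^{-1}$. Now~\eqref{eq:baker} gives the stated bound for $h(\gamma)$, and hence for $h(y)$.
\end{proof}

\section{Proofs of main results}

\subsection{Preliminary discussion}
We may assume throughout that $f$ is not of the form $aX^{\pm d}$. Let $\cO=\cO_f(0)\cup\cO_f(\infty)$, and put
\[
  \cB=\{b\in\cO:\cO_f(b)\cap\{0,\infty\}\ne\emptyset\},\qquad
  \cZ=f^{-1}(\cB)\setminus\cB.
\]
The set $\cB$ contains $0$ and $\infty$. It is finite, because an infinite orbit passes through each of $0$ and $\infty$ at most once. The set $\cZ$ is not empty, since otherwise $0$ and $\infty$ would both be exceptional. We have $\cZ\cap\cO=\emptyset$ and $f(\cZ)\subset\cO$, so
\begin{equation}\label{eq:avoid}
  f^{(t)}(b)\ne z\qquad(b\in\cB\cup\cZ,\ z\in\cZ,\ t\ge1).
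\end{equation}
In particular, the points of $\cZ$ are neither periodic nor exceptional. Fix $\kappa$ such that every point of $\cB\cup\cZ$ reaches $\{0,\infty\}$ in at most $\kappa$ steps.

All our statements become stronger when $\K$ and $S$ are enlarged. Consider the finite set made up of $\cB$, $\cZ$, the exceptional points, and those of the orbits $\cO_f(0)$ and $\cO_f(\infty)$ that are finite. We assume that its points are $\K$-rational and have distinct reductions at every $v\notin S$. We also assume that $\Gamma\subset R_S^*$ and that $f$ has good reduction outside $S$.

\begin{lemma}\label{lem:div}
Let $\Psi=\prod_{t=0}^\ell(f^{(t)})^{b_t}$, where the $b_t$ are integers and $b_\ell\ne0$.

\textup{(a)} The function $\Psi$ has a non-exceptional zero or pole $\xi$ such that $f^{(t)}(\xi)\notin\{0,\infty\}$ for $0\le t<\ell$.

\textup{(b)} Let $\cI$ consist of the pairs $(0,b)$ with $b\in\cB$ non-exceptional and the pairs $(t,z)$ with $0\le t<\ell$ and $z\in\cZ$. There are integers $c_{t,z}$, indexed by $\cI$ and non-zero for at least one pair with $t\ge\ell-\kappa$, with the following property. If $\beta\in\K$ satisfies $\hh(\beta)>\max_{z\in\cB\cup\cZ}\hh(z)$ and $\Psi(\beta)\in\Gamma$, then
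\begin{equation}\label{eq:local}
  \sum_{(t,z)\in\cI}c_{t,z}\lambda_v(\beta_t,z)=0\qquad(v\notin S).
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $V$ be the finite set formed by the exceptional points and the sets $f^{-t}(\{0,\infty\})$ with $0\le t<\ell$. If $V$ contained $f^{-\ell}(\{0,\infty\})$, then we would have $f^{-1}(V)\subset V$ and $0,\infty\in V$, so both $0$ and $\infty$ would be exceptional. Hence we can take $\xi\in f^{-\ell}(\{0,\infty\})\setminus V$.

(b) For $b\in\cB$, the divisor $f^*(b)$ is supported on $\cB\cup\cZ$. By induction on $t$, the divisor $(f^{(t)})^*(b)$ is an integer combination of points of $\cB$ and of divisors $(f^{(u)})^*(z)$ with $u<t$ and $z\in\cZ$. Hence
\[
  \operatorname{div}\Psi=\sum_{(t,z)\in\cI}c_{t,z}\,(f^{(t)})^*(z)+\mathfrak d,
\]
where $\mathfrak d$ is supported on exceptional points. The point $\xi$ of (a) satisfies $f^{(t)}(\xi)=z$ for some pair with $c_{t,z}\ne0$, and then $t+\kappa\ge\ell$.

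Let $v\notin S$. If $\beta$ has the same reduction as an exceptional point, then so does every $\beta_t$, and all terms of~\eqref{eq:local} vanish. Otherwise, by~\eqref{eq:log} and~\eqref{eq:pull}, the left side of~\eqref{eq:local} equals $-\log\|\Psi(\beta)\|_v=0$.
\end{proof}

The next lemma disposes of bounded gaps. It is a variant of the results of~\cite{BBGMOS,Sha}.

\begin{lemma}\label{lem:bounded}
Fix $\ell_0$. In the non-degenerate relations~\eqref{eq:rel} with $n_k-n_1\le\ell_0$, the height $h(\alpha_{n_k})$ is bounded.
\end{lemma}

\begin{proof}
Put $j=\max\{n_1-4,0\}$, $\gamma=\alpha_j$ and $\Phi_0=\prod_i(f^{(n_i-j)})^{a_i}$, so that $\Phi_0(\gamma)\in\Gamma$. The function $\Phi_0$ has at least three zeros and poles. For $j=0$ this is the hypothesis, and for $j>0$ it follows from Lemmas~\ref{lem:div}(a) and~\ref{lem:pre}(a).

These zeros and poles lie in the fixed finite set $\bigcup_{t\le\ell_0+4}f^{-t}(\{0,\infty\})$. For this proof only, enlarge $S$ so that the points of this set have distinct reductions at all $w\notin S$. For such $w$ we have
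\[
  \sum_\xi\ord_\xi(\Phi_0)\lambda_w(\gamma,\xi)=-\log\|\Phi_0(\gamma)\|_w=0,
\]
where $\xi$ runs over the zeros and poles of $\Phi_0$, and at most one term is non-zero. So $\sigma(\gamma,\xi)=0$ for all these $\xi$, and~\eqref{eq:roth} bounds $h(\gamma)$. As $n_k-j\le\ell_0+4$, this bounds $h(\alpha_{n_k})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ratio}}
Put $\beta=\alpha_n$, $\ell=m-n$, $\omega=|s/r|$ and $T=\hh(\beta_\ell)$. By Lemma~\ref{lem:bounded} we may assume that $\ell$, and hence $T$, is large. Fix $z\in\cZ$ and $j\le\kappa$ with $f^{(j)}(z)\in\{0,\infty\}$. By~\eqref{eq:contr} and the relation, for $v\notin S$ we have
\[
  \lambda_v(\beta_{\ell-j},z)\le\bigl|\log\|\beta_\ell\|_v\bigr|
  =\omega\lambda_v(\beta,0)+\omega\lambda_v(\beta,\infty).
\]
Lemma~\ref{lem:roth}(a) therefore gives
\[
  T\ll\sigma(\beta_{\ell-j},z)\le\sum_{b\in\{0,\infty\}}\ \sum_{v\notin S}
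  \min\{\omega\lambda_v(\beta,b),\lambda_v(\beta_{\ell-j},z)\}.
\]
By~\eqref{eq:liou} the right side is $O(\omega\hh(\beta))$, so $d^\ell\ll\omega$. By~\eqref{eq:avoid} and Lemma~\ref{lem:gcd} it is also $O(\eps T+\eps^{-1}\omega d^{\ell/2})$. Taking $\eps$ to be a small constant, we obtain $T\ll\omega d^{\ell/2}\ll\omega^{3/2}$.\qed

\subsection{Proof of Theorem~\ref{thm:run}}
Put $\beta=\alpha_n$. We may assume that $\hh(\beta)$ is large and, after decreasing $\ell$, that $\beta_\ell$ occurs in the relation with a non-zero exponent. Then~\eqref{eq:local} holds. Choose $(t,z)\in\cI$ for which
\[
  \mu=|c_{t,z}|\,\hh(\beta_t)
\]
is maximal. Then $\mu>0$, and every coefficient in~\eqref{eq:local} has absolute value at most $\mu/\hh(\beta)$. From~\eqref{eq:local} we get
\begin{multline*}
  |c_{t,z}|\lambda_v(\beta_t,z)\\
  \le\sum_{(t',z')\ne(t,z)}\min\bigl\{|c_{t,z}|\lambda_v(\beta_t,z),\,|c_{t',z'}|\lambda_v(\beta_{t'},z')\bigr\}.
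\end{multline*}

Sum this over $v\notin S$. Since $n\ge4$, Lemma~\ref{lem:roth}(a) shows that the left side gives $\gg\mu$. On the right, the terms with $t'=t$ vanish by the choice of $S$. If $t'\ne t$, the point attached to the larger of the two indices lies in $\cZ$. So by~\eqref{eq:avoid} and Lemma~\ref{lem:gcd}, each such pair $(t',z')$ contributes
\[
  \ll\eps\mu+\eps^{-1}\mu\,d^{\ell/2}/\hh(\beta).
\]
As $\#\cI\ll\ell+1$, we obtain
\[
  1\ll(\ell+1)\bigl(\eps+\eps^{-1}d^{\ell/2}/\hh(\beta)\bigr).
\]
Taking $\eps$ to be a small constant multiple of $1/(\ell+1)$ proves the first assertion.

If $n\ge4$ and $\alpha_n,\dots,\alpha_N$ are dependent modulo $\Gamma$, it follows that $d^n\ll N^2d^{(N-n)/2}$. Also $\alpha_n\notin\{0,\infty\}$ once $n$ exceeds a constant. This gives the second assertion.\qed

\subsection{Proof of Theorem~\ref{thm:preper}}
Put $\beta=\alpha_{n_1}$ and $\ell=n_k-n_1$. By Lemma~\ref{lem:bounded} it is enough to derive a contradiction when $\ell$ is large. We begin with the second part.

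\smallskip\noindent(b) Here all points of $\cB\cup\cZ$ are preperiodic, so~\eqref{eq:local} holds. Let $v\notin S$, and suppose that $\lambda_v(\beta_t,z)$ and $\lambda_v(\beta_{t'},z')$ are positive for two different pairs in $\cI$ with $t\le t'$. By~\eqref{eq:cong}, the points $f^{(t'-t)}(z)$ and $z'$ of $\cO\cup\cZ$ have the same reduction at $v$. They are distinct, by~\eqref{eq:avoid} if $t<t'$, and this contradicts the choice of $S$.

So at most one term of~\eqref{eq:local} is non-zero, and hence all terms vanish. It follows that $\sigma(\beta_t,z)=0$ for some $(t,z)\in\cI$ with $t\ge\ell-\kappa$. For large $\ell$ this contradicts Lemma~\ref{lem:roth}(a).

\smallskip\noindent(a) By (b), and after conjugating $f$ by $X\mapsto1/X$ if necessary, we may assume that $\infty$ is preperiodic and that $0$ is wandering. In particular $0\notin\cO_f(\infty)$. The relation gives a rational number $\omega$ with $\log\|\beta_\ell\|_v=\omega\log\|\beta\|_v$ for all $v\notin S$.

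Put $T=\hh(\beta_\ell)$. By Lemma~\ref{lem:roth}(a) we have $\sigma(\beta_\ell,0)\gg T$, so $\lambda_v(\beta_\ell,0)>0$ for some $v\notin S$. At this place $\lambda_v(\beta,\infty)=0$, by~\eqref{eq:cong} and the choice of $S$. Hence $\omega>0$, and so
\begin{equation}\label{eq:prop}
  \lambda_v(\beta_\ell,b)=\omega\lambda_v(\beta,b)\qquad(b\in\{0,\infty\},\ v\notin S).
\end{equation}

\Case{1}{$\infty$ is not exceptional}
The backward orbit of $\infty$ is not contained in $\cB$, so we can fix $z\in\cZ$ and $j$ with $f^{(j)}(z)=\infty$. By Lemma~\ref{lem:roth}(a) there is a place $v\notin S$ with $\lambda_v(\beta_{\ell-j},z)>0$. Then $\lambda_v(\beta_\ell,\infty)>0$, so $\lambda_v(\beta,\infty)>0$ by~\eqref{eq:prop}. By~\eqref{eq:cong}, the distinct points $f^{(\ell-j)}(\infty)$ and $z$ have the same reduction at $v$. This contradicts the choice of $S$.

\Case{2}{$\infty$ is exceptional and $\beta\in R_S$}
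Now $g=f^{(4)}$ is a polynomial, and it has at least three distinct roots by Lemma~\ref{lem:pre}(a). We have $\beta_\ell\in R_S$ by~\eqref{eq:prop}, and hence $\beta_{\ell-4}\in R_S$ by~\eqref{eq:contr}. Since
\[
  d^\ell\,\hh(\beta)=T\ll\sigma(\beta_\ell,0)=\omega\sigma(\beta,0)\ll\omega\hh(\beta),
\]
we have $\omega\ge1$ for large $\ell$. Then~\eqref{eq:cong} and~\eqref{eq:prop} give $\sigma(\beta,0)\le\sigma(f^{(\ell)}(0),0)\ll d^\ell$. Therefore
\[
  |\ord(\beta)|=\sigma(\beta,0)\ll\min\{d^\ell,\hh(\beta)\}\le T^{1/2}.
\]
Apply Lemma~\ref{lem:baker} to $\beta_\ell=g(\beta_{\ell-4})$ with $\ba=0$ and $\bb=\ord(\beta)$. It gives $T\ll T^{1/2}\log T$, which is false for large $\ell$.

\Case{3}{$\infty$ is exceptional and $\beta\notin R_S$}
Choose $v\notin S$ with $\lambda_v(\beta,\infty)>0$. By~\eqref{eq:prop}, \eqref{eq:cong} and the choice of $S$, we have $f^{(\ell)}(\infty)=\infty$. Since $f^{(\ell)}$ is totally ramified at $\infty$, \eqref{eq:pull} gives $\omega=d^\ell$. Thus $\beta_\ell\in\beta^{d^\ell}R_S^*$.

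Fix $j$ with $q=d^j\ge5E$. By Lemma~\ref{lem:pre}(b), the function $f^{(j)}$ has at least five distinct zeros, each of multiplicity less than $q$. For $\ell\ge j$, the point $\beta_{\ell-j}$ is either $\infty$ or the $X$-coordinate of a $\K$-point on one of the curves
\[
  f^{(j)}(X)=uY^q,
\]
where $u$ runs over representatives of the finite group $R_S^*/(R_S^*)^q$. Every geometric component of such a curve gives a Galois cover of the $X$-line that is ramified over each of the five zeros. By the Riemann--Hurwitz formula it has genus at least two. By Faltings' theorem~\cite{Fal}, there are only finitely many possibilities for $\beta_{\ell-j}$. This bounds $T$, and hence $\ell$.\qed

\subsection{Proof of Theorem~\ref{thm:poly}}
There are only finitely many preperiodic points in $\K$, so we consider only wandering $\alpha$.

We first show that no relation with $n_1\ge1$ is degenerate. Write $\Phi=\Psi\circ f$, with $\Psi$ as in Lemma~\ref{lem:div} and $\ell=n_k-1$. Let $Z_t\subset\Kbar$ be the set of points whose orbit reaches $0$ for the first time after $t$ steps. These sets are disjoint, and
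\[
  Z_0=\{0\},\qquad Z_{t+1}=f^{-1}(Z_t)\setminus\{0\}.
\]
None of them is empty, because $0$ is not exceptional. Every point of $Z_\ell$ is a zero or a pole of $\Psi$.

Suppose that the relation is degenerate. Then $\Psi$ has exactly one zero and one pole, and each of them has a single preimage under $f$. At most two points have a single preimage, and $\infty$ is one of them. So the zero and the pole are, in some order, $\infty$ and a point $c$ such that $f=a(X-b)^d+c$. By hypothesis $c\ne0$. Hence $Z_\ell=\{c\}$ and $\ell\ge1$.

For $t<\ell$, every point of $Z_t$ has $d$ preimages. So $\#Z_{t+1}=d\,\#Z_t$, except that $\#Z_{t+1}=d\,\#Z_t-1$ if $f(0)\in Z_t$, which happens for at most one $t$. Since $\#Z_\ell=1$, this forces $\ell=1$, $d=2$ and $f(0)=0$. Then $f=aX(X-c)$, and its critical value $-ac^2/4$ equals $c$. Thus $f=4X(1-X/c)$, which is excluded.

\smallskip\noindent(a) This now follows from Theorem~\ref{thm:preper}(a), since $f$ fixes $\infty$.

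\smallskip\noindent(b) By Theorem~\ref{thm:preper}(b) we may assume that $0$ is wandering. Relations involving at most two terms are covered by (a). It remains to consider relations
\[
  y_1^{a_1}y_2^{a_2}y_3^{a_3}\in\Gamma,\qquad y_i=\alpha_{n_i},\quad1\le n_1<n_2<n_3,\quad a_1a_2a_3\ne0,
\]
with $\alpha\in R_S$. Put $T_i=\hh(y_i)$ and $T=T_3$. We assume that $T$ is large and derive a contradiction.

The $y_i$ lie in $R_S$, so the vectors $\bv_i=\ord(y_i)$ have non-negative coordinates. They satisfy
\begin{equation}\label{eq:lin}
  a_1\bv_1+a_2\bv_2+a_3\bv_3=0.
\end{equation}
We always have $|\bv_i|\ll T_i$, and Lemma~\ref{lem:roth}(b) gives $|\bv_i|\gg T_i$ when $T_i$ is large. Minima of vectors are taken coordinatewise. For $i<j$ we have $T_j/T_i=d^{n_j-n_i}$, so~\eqref{eq:cong} and Lemma~\ref{lem:gcd}, with $b=z=0$, give
\begin{align}
  |\min\{\bv_i,\bv_j\}|&\ll T_j/T_i,\label{eq:g1}\\
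  |\min\{A\bv_i,B\bv_j\}|&\ll\eps BT_j+\eps^{-1}A\,(T_j/T_i)^{1/2}.\label{eq:g2}
\end{align}

\Step{1}{the first term is small}
We claim that
\begin{equation}\label{eq:T1}
  T_1\ll T^{1/3}.
\end{equation}
We may assume that $T_1$ is large. Choose $i$ with $\mu=|a_i|T_i$ maximal. By~\eqref{eq:lin} we have, coordinatewise,
\[
  |a_i|\bv_i\le\sum_{j\ne i}\min\{|a_i|\bv_i,|a_j|\bv_j\}.
\]
So~\eqref{eq:g2} gives $\mu\ll\eps\mu+\eps^{-1}(\mu/T_1)(T/T_1)^{1/2}$. Taking $\eps$ to be a small constant proves~\eqref{eq:T1}.

\Step{2}{the second term is large}
By~\eqref{eq:lin}, Lemma~\ref{lem:baker} applies to $y_3=f(\alpha_{n_3-1})$ with the vectors $\bv_1$ and $\bv_2$. It gives $T\ll T_1T_2\log T$. With~\eqref{eq:T1} and~\eqref{eq:g1}, this yields
\begin{equation}\label{eq:T2}
  T_2\gg T^{2/3}/\log T,\qquad|\min\{\bv_2,\bv_3\}|\ll T_1\log T.
\end{equation}

\Step{3}{smaller generators}
Write $\{2,3\}=\{j,j'\}$ with $|a_j|\ge|a_{j'}|$, and let
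\[
  \mathcal P=\{v\notin S:\ord_vy_j\ge\ord_vy_{j'}\}.
\]
Let $\ba$ be the vector that agrees with $\bv_1$ on $\mathcal P$ and vanishes elsewhere. Let $m$ be an integer nearest to $-a_1/a_j$, and put
\[
  \bb=\bv_j-m\ba.
\]
For $v\in\mathcal P$, equation~\eqref{eq:lin} shows that the coordinate of $\bb$ at $v$ is
\[
  b_v=-\Bigl(\frac{a_1}{a_j}+m\Bigr)\ord_vy_1-\frac{a_{j'}}{a_j}\ord_vy_{j'}.
\]
For $v\notin\mathcal P$ it is $b_v=\ord_vy_j$. In both cases
\[
  |b_v|\le\ord_vy_1+\min\{\ord_vy_2,\ord_vy_3\}.
\]
So~\eqref{eq:T2} gives
\begin{equation}\label{eq:b}
  |\bb|\ll T_1\log T.
\end{equation}

Since $T_j\ge T_2$, it follows from~\eqref{eq:T1}, \eqref{eq:T2} and~\eqref{eq:b} that $|\bb|\le|\bv_j|/2$ for large $T$. The vectors $\ba$ and $\bv_j$ are non-negative and $m\ba=\bv_j-\bb$, so $m>0$ and $m|\ba|\ll T_j$. Moreover $m\bv_1\ge\bv_j-\bb$ coordinatewise, whence
\[
  |\min\{m\bv_1,\bv_j\}|\ge|\bv_j|-|\bb|\gg T_j.
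\]
By~\eqref{eq:g2} with a small constant $\eps$, we get $T_j\ll m(T_j/T_1)^{1/2}$. Therefore
\[
  |\ba|\ll T_j/m\ll(T_j/T_1)^{1/2}.
\]

Finally, apply Lemma~\ref{lem:baker} to $y_j=f(\alpha_{n_j-1})$ with the integer vectors $\ba$ and $\bb$. It gives
\[
  T_j\ll(T_j/T_1)^{1/2}\,T_1(\log T)^2,
\]
so $T_j\ll T_1(\log T)^4\ll T^{1/3}(\log T)^4$. This contradicts~\eqref{eq:T2} for large $T$.

Hence $T$ is bounded, and only finitely many $(n_1,n_2,n_3,\alpha)$ occur. This proves (b). It also proves the last assertion of the theorem, in which a tuple of indices is understood to list the terms that occur in the dependence with non-zero exponent.\qed

\end{document}
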